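\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\SC}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Wick}[1]{{:}#1{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries A short proof of well-posedness for the logarithmic Schr\"odinger equation with spatial white noise}
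\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Chauleur and Mouzard on the logarithmic Schr\"odinger equation with white noise potential on $\R$ and $\R^2$. After the exponential transform, completing a square reduces existence to a single Lipschitz truncation, and regularity follows from the inequality that gives uniqueness. The construction needs no regularization of the noise.
\end{abstract}

\section{Introduction}

This note is about the Cauchy problem for
\begin{equation}\tag{SlogNLS}\label{S}
i\partial_tu=\Delta u+\xi u+\lambda u\log|u|^2
\end{equation}
where $\xi$ is a real white noise on $\R^d$, $d\in\{1,2\}$ and $\lambda\in\R$. The potential is a distribution, it is unbounded at infinity, and the nonlinearity is not Lipschitz at zero. The usual answer to the first difficulty is the unknown $v=e^Xu$, with $\Delta X-\xi$ smooth. It was introduced by Hairer and Labb\'e \cite{HL} for the parabolic Anderson model, then applied to Schr\"odinger equations with power nonlinearities on the torus \cite{DW} and on the plane \cite{DM,DLTV}. Here it leads to
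\begin{equation}\tag{E}\label{E}
i\partial_tv=\Delta v-2\nabla X\cdot\nabla v+Wv+\lambda v\log|v|^2
\end{equation}
where, for $d=2$, the distribution $W$ contains the Wick square of $\nabla X$.

\medskip

Chauleur and Mouzard \cite{CM} proved that for $d=2$ and $v_0\in\CH^2_{\mu_0}$ with $0<\mu_0\le\frac13$, this equation has a unique global solution, continuous in $\CH^{2\theta}_{(1-\theta)\mu}$ for all $\theta\in(0,1)$ and $\mu<\mu_0$. They treat the line by a separate argument. Their proof, the only one we know of, has three levels of approximation. A saturation of the logarithm and a cut-off of the potential are removed in turn by compactness. A mollification of the noise at scale $\eps$ is then removed by balancing an $\CH^2$ bound, which diverges like a power of $|\log\eps|$, against a polynomial rate of convergence for the random fields. More recently, Mouzard and Zachhuber \cite{MZ} constructed energy solutions for power and Hartree nonlinearities, using mollification and compactness for existence and paracontrolled Strichartz estimates for uniqueness.

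\medskip

We work directly with the rough coefficients, in both dimensions at once. The first step is to complete a square. In $L^2(e^{-2X}\dd x)$, equation \eqref{E} takes the form
\begin{equation*}
i\partial_tv=-D^*Dv+\big(V+\lambda\log|v|^2\big)v,\qquad D=\nabla+B,
\end{equation*}
where $B$ and $V$ are real continuous functions of slow growth. The operator $D^*D$ is self-adjoint by construction, and the two remaining difficulties now sit in the single real factor $V+\lambda\log|v|^2$. Cutting this factor at heights $\pm n$ gives a globally Lipschitz equation, whose solutions form a Cauchy sequence. The second step concerns regularity. We apply the $L^2$ stability inequality to $v$ and the constant function $v_0$, then to $v$ and its translates in time. This shows that $v$ is H\"older in time of every order below one, which the equation converts into almost two derivatives in space.

\medskip

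Thus there is one approximation instead of three, no differentiation of the equation, no diverging bound and no stochastic rate of convergence. The conclusions are slightly stronger than in \cite{CM}: all weights $\mu_0\le1$ are allowed, and the initial data may be taken in the same class as the solution.

\medskip

Several ingredients have a history. The use of the measure $e^{-2X}\dd x$ to define the Anderson form, and weak solutions, is found in \cite{MvZ,MO,MZ}. The last of these also isolates the growth of the noise in a function, by other means. Factorizations $D^*D$ for distributional potentials are classical on the line \cite{KPST}, and potentials are written in divergence form in \cite{MV}. The stability inequality is due to Cazenave and Haraux \cite{CH}, and it replaces compactness in \cite{Ha,HO}. We couple the energy with a weighted mass as in \cite{DM,CM}, see also \cite{CG}. Trading time regularity for space regularity is Kato's idea \cite{Ka}, used in \cite{CM} at the level of $\partial_tv$. Our fractional version is in the spirit of nonlinear interpolation \cite{Ta} and of \cite{CHO}, where the Lipschitz flow on $L^2$ and fractional regularity are studied without potential.

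\medskip

Section \ref{sec:spaces} lists the textbook facts we use on weighted spaces, and Section \ref{sec:stoch} gives the properties of the noise. Section \ref{sec:det} contains the proof, which is deterministic. The theorems of \cite{CM} are deduced in Section \ref{sec:line} for the line and in Section \ref{sec:plane} for the plane.

\section{Weighted spaces}\label{sec:spaces}

Let $\jx=(1+|x|^2)^{1/2}$. The norms of $f$ in $L^p_\mu$, $\CH^s_\mu$ and $\CC^s_\mu$ are those of $\jx^\mu f$ in $L^p$, in the Sobolev space $\CH^s$ and in the H\"older--Besov space $\CC^s=B^s_{\infty,\infty}$. The following properties are standard, see \cite[Chapter 4]{ET} and \cite[Chapter 2]{BCD}.

\medskip

In both scales, $\nabla$ costs one derivative and $(1-\Delta)^{-1}$ gains two, with no change of weight, and $\|f\|_{\CH^{s+1}_\mu}\simeq\|f\|_{\CH^s_\mu}+\|\nabla f\|_{\CH^s_\mu}$. Test functions are dense in $\CH^s_\mu$, whose dual is $\CH^{-s}_{-\mu}$. If $\sigma\in[0,1]$ and $(s,\mu)=(1-\sigma)(s_1,\mu_1)+\sigma(s_2,\mu_2)$, then
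\begin{equation}\label{interp}
\|f\|_{\CH^s_\mu}\lesssim\|f\|_{\CH^{s_1}_{\mu_1}}^{1-\sigma}\|f\|_{\CH^{s_2}_{\mu_2}}^{\sigma}.
\end{equation}
Multiplication is continuous as a map
\begin{equation}\label{product}
\CC^\alpha_\mu\times\CH^s_\nu\to\CH^r_{\mu+\nu}\quad\text{and}\quad\CC^\alpha_\mu\times\CC^s_\nu\to\CC^r_{\mu+\nu}\qquad\text{if }\alpha+s>0,\ r\le s,\ r<\alpha.
\end{equation}
Finally, the differences $\tau_yf=f(\cdot+y)-f$, for $0<|y|\le1$, satisfy
\begin{equation}\label{diff}
\|\tau_yf\|_{L^2_\mu}\lesssim|y|\,\|\nabla f\|_{L^2_\mu},\qquad\|f\|_{\CH^\beta_\mu}\lesssim\|f\|_{L^2_\mu}+\sup_y|y|^{-\alpha}\|\tau_yf\|_{L^2_\mu}\quad(0<\beta<\alpha<1).
\end{equation}

\begin{definition}
A function is tame if it belongs to $L^\infty_{-\delta}$ for every $\delta>0$. For $r\in\R$ and $\mu_0>0$, we introduce the Fr\'echet spaces
\begin{equation*}
\SC^{r-}=\bigcap_{\alpha<r,\ \delta>0}\CC^\alpha_{-\delta}\qquad\text{and}\qquad\CR_{\mu_0}=\bigcap_{0<\theta<1,\ \mu<\mu_0}\CH^{2\theta}_{(1-\theta)\mu}.
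\end{equation*}
\end{definition}

The space $\CR_{\mu_0}$ is the one in which the solutions of \cite{CM} live. It contains $\CH^2_{\mu_0}$.

\section{Stochastic bounds}\label{sec:stoch}

Fix a compactly supported kernel $G$, smooth outside the origin and equal near the origin to the fundamental solution of the Laplacian. Then $\Delta G=\delta_0+\varphi$ with $\varphi\in C_c^\infty$, and $X=G*\xi$ satisfies $\Delta X=\xi+\varphi*\xi$. The next lemma is well known \cite{HL,DM}.

\begin{lemma}\label{lem:noise}
Almost surely, $X\in\SC^{(2-\frac d2)-}$ and the functions $e^{|X|}$ and $\varphi*\xi$ are tame.
\end{lemma}

\begin{proof}
Let $k\in\CH^\beta$ and $0<\alpha<\beta<1$. The stationary Gaussian field $U=k*\xi$ satisfies $\IE|\tau_yU(x)|^2=\|\tau_yk\|_{L^2}^2\lesssim|y|^{2\beta}$. By the theorems of Kolmogorov and Fernique, the identically distributed variables $M_j=\|U\|_{C^\alpha(B(j,2))}$, $j\in\mathbb Z^d$, have all exponential moments. So $\sum_j\langle j\rangle^{-p\delta}e^{pM_j}$ has finite mean when $p\delta>d$, and almost surely $M_j\le e^{M_j}\lesssim\langle j\rangle^\delta$. Since $|\widehat G(\eta)|\lesssim\langle\eta\rangle^{-2}$, this applies to $k=G$ and $k=\varphi$ with any $\beta<1$, and for $d=1$ to $k=G'$ with any $\beta<\frac12$.
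\end{proof}

On the plane, the Wick square is needed to write the equation. Let $\xi_\eps=\chi_\eps*\xi$, where $\chi_\eps$ is a standard even, nonnegative and compactly supported mollifier. Put $X_\eps=G*\xi_\eps$ and $c_\eps=\IE|\nabla X_\eps(0)|^2$.

\begin{proposition}[{\cite[Proposition 1.3]{HL}}]\label{prop:wick}
For $d=2$, the fields $|\nabla X_\eps|^2-c_\eps$ converge in probability in $\SC^{0-}$. The limit is denoted by $\Wick{|\nabla X|^2}$.
\end{proposition}

\section{The deterministic equation with rough coefficients}\label{sec:det}

Throughout this section, $d\le2$ and the coefficients of \eqref{E} are any real $X$ and $W$ such that
\begin{equation}\tag{H}\label{H}
X\in\SC^{1-},\qquad W\in\SC^{0-},\qquad e^{|X|}\text{ is tame}.
\end{equation}
We define
\begin{equation*}
\rho=e^{-2X},\qquad Y=(1-\Delta)^{-1}(\rho W),\qquad B=-\frac{\nabla Y}{\rho},\qquad V=|B|^2+\frac Y\rho,\qquad D=\nabla+B.
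\end{equation*}
Then $\rho^{\pm1}\in\SC^{1-}$, so $Y\in\SC^{2-}$ by \eqref{product}, and $B$ and $V$ are real, continuous and tame. Since $\rho Df=\rho\nabla f-f\nabla Y$ and $\rho W=Y-\Delta Y$, the Leibniz rule gives
\begin{equation}\label{square}
\rho\big(\Delta f-2\nabla X\cdot\nabla f+Wf\big)=\nabla\cdot(\rho\nabla f)+(\rho W)f=(\nabla-B)\cdot(\rho Df)+\rho Vf.
\end{equation}
By \eqref{product}, the first equality extends from smooth functions and coefficients to $f\in\CH^s_\loc$ with $s>1$, and the second to $f\in\CH^1_\loc$.

\medskip

From now on, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and scalar product of $\CL=L^2(\rho\,\dd x)$. For $\mu>0$, let $Q$ and $\Sigma_\mu$ be the Hilbert spaces of functions $f\in\CH^1_\loc$ with finite norms
\begin{equation*}
\|f\|_Q^2=\|Df\|^2+\|f\|^2,\qquad\|f\|_{\Sigma_\mu}^2=\|Df\|^2+\|\jx^\mu f\|^2.
\end{equation*}
Tameness gives, for every $\delta>0$,
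\begin{equation}\label{embed}
L^2_\delta\hookrightarrow\CL\hookrightarrow L^2_{-\delta},\qquad\CH^1_\delta\hookrightarrow Q\hookrightarrow\CH^1_{-\delta}.
\end{equation}
As $D(wf)=wDf+f\nabla w$, bounded Lipschitz functions $w$ act on $Q$, and cutting off then mollifying shows that $C_c^\infty$ is dense in $Q$. Let $Q^*\supset\CL$ be the antidual of $Q$ and define $K=D^*D:Q\to Q^*$ by $\langle Kf,\phi\rangle=(Df,D\phi)$. This form is closed and nonnegative, so $K$ induces a nonnegative self-adjoint operator on $\CL$ with form domain $Q$. In view of \eqref{square}, we study
\begin{equation}\tag{F}\label{F}
i\partial_tv=-Kv+g(v),\qquad g(f)=\ell(f)f,\qquad\ell(f)=V+\lambda\log|f|^2,
\end{equation}
with $g(f)=0$ where $f=0$. One bound on the nonlinearity will be enough.

\begin{lemma}\label{lem:log}
For $\mu>0$ and $f\in\Sigma_\mu$, we have $\|(1+\ell(f)^2)f\|\lesssim(1+\|f\|_{\Sigma_\mu})^{3/2}$.
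\end{lemma}

\begin{proof}
Where $|f|\le\jx^{-8}$, we have $(1+\log^2|f|)|f|\lesssim|f|^{1/2}\le\jx^{-4}$. Where $|f|\ge\jx^8$, we have $(1+\log^2|f|)|f|\lesssim|f|^{5/4}\le\jx^{-2}|f|^{3/2}$. Elsewhere, $|\log|f||\le8\log\jx$. As $\rho$ and $V$ are tame, this gives
\begin{equation*}
\rho^{1/2}(1+\ell(f)^2)|f|\lesssim\jx^{-2}+\big(\jx^{-1}|f|\big)^{3/2}+\rho^{1/2}\jx^\mu|f|.
\end{equation*}
Take the $L^2$ norm and use $Q\hookrightarrow\CH^1_{-1}\hookrightarrow L^3_{-1}$.
\end{proof}

Call $v\in C(\R,\CL)$ \emph{admissible} if, for some $\mu>0$, it is bounded in $\Sigma_\mu$ on bounded intervals. A \emph{weak solution} is an admissible function that satisfies \eqref{F} as a $Q^*$-valued distribution in time.

\medskip

Let $1<s<2$ and $\nu>0$. A function $v\in C(\R,\CH^s_\nu)$ is admissible, and the right-hand side of \eqref{E} is then continuous in $\CH^{s-2}_\loc$. Multiplication by $\rho$ is an automorphism of this last space. Hence, by \eqref{square} and the density of $C_c^\infty$ in $Q$,
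\begin{equation}\label{equiv}
v\in C(\R,\CH^s_\nu)\text{ solves \eqref{E} if and only if it is a weak solution.}
\end{equation}

We shall use the usual chain rule \cite[Chapter III, Lemma 1.2]{Te}: if $r\in L^2_\loc(\R,Q)$ and $\partial_tr\in L^2_\loc(\R,Q^*)$, then $\|r\|^2$ is locally absolutely continuous, with derivative $2\Im\langle i\partial_tr,r\rangle$. It yields the stability inequality on which uniqueness, existence and regularity all rest.

\begin{lemma}\label{lem:stab}
Let $v_1,v_2$ be admissible and satisfy $i\partial_tv_j=-Kv_j+g(v_j)+F_j$ with $F_j\in L^\infty_\loc(\R,Q^*)$. Then $r=v_1-v_2$ satisfies
\begin{equation*}
\Big|\frac{\dd}{\dd t}\|r\|^2\Big|\le4|\lambda|\,\|r\|^2+2|\langle F_1-F_2,r\rangle|.
\end{equation*}
In particular, any two weak solutions satisfy
\begin{equation}\label{lip}
\|v_1(t)-v_2(t)\|\le e^{2|\lambda t|}\|v_1(0)-v_2(0)\|.
\end{equation}
\end{lemma}

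\begin{proof}
Apply the chain rule. The terms in $K$ and $V$ are real and disappear. For the logarithm we use the inequality of \cite{CH}: if $0<|z'|\le|z|$, then
\begin{equation*}
\big|\Im\big[(z\log|z|^2-z'\log|z'|^2)\overline{(z-z')}\big]\big|=2\log\frac{|z|}{|z'|}\,\big|\Im\big[(z-z')\overline{z'}\big]\big|\le2|z-z'|^2,
\end{equation*}
because $\log(|z|/|z'|)\le|z-z'|/|z'|$. The left-hand side vanishes if $z'=0$. Gronwall's lemma then gives \eqref{lip}.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $0<\mu\le1$ and $v_0\in\Sigma_\mu$. There is exactly one weak solution with $v(0)=v_0$, and it belongs to $C(\R,\Sigma_\mu)$.
\end{proposition}

\begin{proof}
Uniqueness is \eqref{lip}. For existence, let $T_n(a)=\max(-n,\min(a,n))$ and
\begin{equation*}
g_n(f)=T_n(\ell(f))f,\qquad P_n(f)=2\int_0^1(g_n(sf),f)\,\dd s=\int_{\R^d}\int_0^{|f|^2}T_n(V+\lambda\log a)\,\dd a\,\rho\,\dd x.
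\end{equation*}
Define $P$ in the same way from $g$. At each point $x$, the map $z\mapsto T_n(V(x)+\lambda\log|z|^2)z$ has Lipschitz constant at most $n+2|\lambda|$. So $g_n$ is Lipschitz on $\CL$, $\Im(g_n(f),f)=0$, and $P_n$ is $C^1$ on $\CL$ with differential $2\Re(g_n(f),\cdot)$. For any nonnegative self-adjoint operator and any nonlinearity with these three properties, the basic theorem on Lipschitz perturbations \cite[Theorem 3.3.1]{Ca} provides a solution $v_n\in C(\R,Q)\cap C^1(\R,Q^*)$ of
\begin{equation*}
i\partial_tv_n=-Kv_n+g_n(v_n),\qquad v_n(0)=v_0\in Q,
\end{equation*}
which conserves the mass $\|v_n\|^2$ and the energy $\|Dv_n\|^2-P_n(v_n)$. Since $|T_n(a)|\le|a|$ and $|a-T_n(a)|\le a^2/n$, Lemma \ref{lem:log} gives
\begin{equation}\label{trunc}
\|g_n(f)\|+n\|g(f)-g_n(f)\|\lesssim(1+\|f\|_{\Sigma_\mu})^{3/2}
\end{equation}
uniformly in $n$. Thus $g_n\to g$ and $P_n\to P$ uniformly on each ball of $\Sigma_\mu$. In particular, $g$ and $P$ are continuous on such a ball for the topology of $\CL$.

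\medskip

We first bound $v_n$. The weight $w=\min(\jx^\mu,M)$ satisfies $|\nabla w|\le1$, so the chain rule gives
\begin{equation*}
\Big|\frac{\dd}{\dd t}\|wv_n\|^2\Big|=4\big|\Im(Dv_n,wv_n\nabla w)\big|\le4\|Dv_n\|\,\|wv_n\|.
\end{equation*}
Integrating and letting $M\to\infty$, we obtain for all $t,t'$
\begin{equation}\label{weight}
\|\jx^\mu v_n(t)\|\le\|\jx^\mu v_n(t')\|+2\Big|\int_{t'}^t\|Dv_n(s)\|\,\dd s\Big|.
\end{equation}
In particular $v_n$ is admissible. The conservation laws and \eqref{trunc} give $\|Dv_n\|^2\lesssim(1+\|v_n\|_{\Sigma_\mu})^{3/2}$. As $\frac32<2$, this implies $\|Dv_n\|\lesssim1+\|\jx^\mu v_n\|$. By \eqref{weight} and Gronwall's lemma, $v_n$ is bounded in $\Sigma_\mu$ on any compact interval $I\ni0$, uniformly in $n$.

\medskip

By \eqref{trunc}, $v_n$ therefore solves \eqref{F} on $I$ up to an error $g_n(v_n)-g(v_n)$ of size $O(1/n)$ in $\CL$. Lemma \ref{lem:stab} yields $\sup_I\|v_n-v_m\|\lesssim\frac1n+\frac1m$. The limit $v$ is admissible, $v_n(t)\rightharpoonup v(t)$ in $\Sigma_\mu$ for each $t$, and $g_n(v_n)\to g(v)$ boundedly in $\CL$. Hence $v$ is a weak solution.

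\medskip

It remains to prove continuity. Lower semicontinuity shows that $E(f)=\|Df\|^2-P(f)$ satisfies $E(v(t))\le E(v_0)$. Restarting from $v(t)$ and using uniqueness gives the reverse inequality. Since $P(v(t))$ is continuous in $t$, so is $\|Dv(t)\|$. The proof of \eqref{weight} applies to $v$ and shows that $\|\jx^\mu v(t)\|$ is continuous. So $v$ is weakly continuous in $\Sigma_\mu$ with continuous norm, and is therefore continuous.
\end{proof}

To go beyond one derivative, we need an elliptic estimate for $K$. We prove it by Nirenberg's method of translations \cite{Ni}.

\begin{lemma}\label{lem:ell}
Let $s<2$ and $\delta>0$. If $f\in Q$ and $Kf\in\CL$, then $\|f\|_{\CH^s_{-\delta}}\lesssim\|f\|+\|Kf\|$.
\end{lemma}

\begin{proof}
Assume $\|f\|+\|Kf\|=1$, so that $\|Df\|^2=(Kf,f)\le1$. The field $J=\rho Df=\rho\nabla f-f\nabla Y$ satisfies $\nabla\cdot J=B\cdot J-\rho Kf$. Thus $f$, $\nabla f$, $J$ and $\nabla\cdot J$ are bounded in $L^2_{-\eta}$ for every $\eta>0$. Fix $\alpha\in(0,1)$. For $|y|\le1$, write
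\begin{equation*}
\tau_yJ=\rho\nabla\tau_yf+R,\qquad R=(\tau_y\rho)\nabla f(\cdot+y)-(\tau_yf)\nabla Y-f(\cdot+y)\tau_y\nabla Y.
\end{equation*}
Since $\rho,\nabla Y\in\SC^{1-}$, the first bound in \eqref{diff} gives $\|R\|_{L^2_{-\delta}}\lesssim|y|^\alpha$.

Let $w=\jx^{-2\delta}$, $\psi=w^2\tau_yf\in\CH^1_\delta$ and $N=\|w\nabla\tau_yf\|<\infty$. We have $\nabla\psi=w(w\nabla\tau_yf+\zeta)$, where $\zeta=2(\tau_yf)\nabla w$ satisfies $\|\zeta\|\lesssim|y|$. Hence $\|\nabla\psi\|_{L^2_\delta}\lesssim N+|y|$. An integration by parts gives
\begin{equation*}
N^2+(w\nabla\tau_yf,\zeta)=\int(\tau_yJ-R)\cdot\nabla\overline\psi\,\dd x=-\int(\nabla\cdot J)\,\tau_{-y}\overline\psi\,\dd x-\int R\cdot\nabla\overline\psi\,\dd x.
\end{equation*}
Using $\|\tau_{-y}\psi\|_{L^2_\delta}\lesssim|y|\|\nabla\psi\|_{L^2_\delta}$, we get $N^2\lesssim|y|^\alpha(N+|y|)$. Therefore $\|\tau_y\nabla f\|_{L^2_{-3\delta}}\lesssim N\lesssim|y|^\alpha$. As $\alpha<1$ and $\delta>0$ are arbitrary, the second bound in \eqref{diff} concludes.
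\end{proof}

\begin{proposition}\label{prop:reg}
Let $0<\mu_0\le1$ and $v_0\in\CR_{\mu_0}$. Then \eqref{E} has a solution $v\in C(\R,\CR_{\mu_0})$ with $v(0)=v_0$. Any solution with the same initial data in a space $C(\R,\CH^s_\nu)$, with $s>1$ and $\nu>0$, is equal to $v$.
\end{proposition}

\begin{proof}
By \eqref{embed}, $v_0\in\Sigma_\mu$ for all $0<\mu<\mu_0$. The weak solution $v$ of Proposition \ref{prop:exist} is thus continuous in $Q$ and in $L^2_\mu$ for all $\mu<\mu_0$. By \eqref{equiv}, we only have to show that $v\in C(\R,\CR_{\mu_0})$. Below, $t$ ranges over a bounded interval and $0<h\le1$.

\medskip

We start with regularity in time. The constant function $v_0$ solves \eqref{F} up to the error $F=Kv_0-g(v_0)$. Fix $\kappa\in(0,1)$. For some $\nu>0$ we have $v_0\in\CH^{2-\kappa}_{2\nu}$, so $J_0=\rho\nabla v_0-v_0\nabla Y$ belongs to $\CH^{1-\kappa}_\nu$ by \eqref{product}. Duality, \eqref{interp} and \eqref{embed} give, for $\phi\in Q$,
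\begin{equation*}
|\langle F,\phi\rangle|=\Big|\int J_0\cdot(\nabla+B)\overline\phi\,\dd x-(g(v_0),\phi)\Big|\lesssim\|\phi\|_{\CH^\kappa_{-\nu}}+\|\phi\|\lesssim\|\phi\|^{1-\kappa}\|\phi\|_Q^\kappa.
\end{equation*}
Since $r=v-v_0$ is bounded in $Q$ on $[0,1]$, Lemma \ref{lem:stab} gives $\frac{\dd}{\dd t}\|r\|^2\lesssim\|r\|^{1-\kappa}$ there. So $m=\sup_{[0,h]}\|r\|$ satisfies $m^2\lesssim hm^{1-\kappa}$, that is $m\lesssim h^\beta$ with $\beta=\frac1{1+\kappa}$. Applying \eqref{lip} to $v(\cdot+h)$ and $v$, we obtain
\begin{equation}\label{holder}
\|v(t+h)-v(t)\|\lesssim h^\beta,
\end{equation}
where $\beta<1$ is as close to $1$ as we wish.

\medskip

We turn to regularity in space. By the equation, the average $a_h=\frac1h\int_t^{t+h}v(t')\,\dd t'$ satisfies
\begin{equation*}
Ka_h=-i\,\frac{v(t+h)-v(t)}h+\frac1h\int_t^{t+h}g(v(t'))\,\dd t'.
\end{equation*}
From \eqref{holder} and Lemmas \ref{lem:log} and \ref{lem:ell}, we get for $0<s<2$ and $\delta>0$
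\begin{equation*}
\|a_h-v(t)\|_{L^2_{-\delta}}\lesssim h^\beta,\qquad\|a_h\|_{\CH^s_{-\delta}}\lesssim h^{\beta-1}.
\end{equation*}
Then \eqref{interp} gives $\|a_{h/2}-a_h\|_{\CH^{\sigma s}_{-\delta}}\lesssim h^{\beta-\sigma}$ for $0<\sigma<\beta$. Summing over $h=2^{-j}$ bounds $v(t)$ in $\CH^{\sigma s}_{-\delta}$. Since $\sigma s$ can be taken arbitrarily close to $2$, the solution is locally bounded in $\CH^s_{-\delta}$ for all $s<2$ and $\delta>0$.

\medskip

Finally, fix $\theta\in(0,1)$ and $\mu<\mu_0$. Take $s\in(2\theta,2)$, $\sigma=2\theta/s$ and $\mu'<\mu_0$. Interpolating the last bound with the continuity in $L^2_{\mu'}$ shows that $v$ is continuous in $\CH^{2\theta}_{(1-\sigma)\mu'-\sigma\delta}$. This weight exceeds $(1-\theta)\mu$ when $(s,\mu',\delta)$ is close to $(2,\mu_0,0)$.
\end{proof}

\section{White noise on the line}\label{sec:line}

For $d=1$, we have $\xi\in\SC^{-\frac12-}$ and the product $\xi u$ is defined for $u\in\CH^1_\loc$ by \eqref{product}. No renormalization is needed. The following statement contains \cite[Theorem 5.1]{CM}, where $\mu_0\le\frac12$.

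\begin{theorem}
Almost surely, for all $0<\mu_0\le1$ and $u_0\in\CH^1(\R)\cap L^2_{\mu_0}(\R)$, equation \eqref{S} has exactly one solution $u\in C(\R,\CH^1\cap L^2_{\mu_0})$ with $u(0)=u_0$. If $e^Xu_0$ belongs to $\CH^2_{\mu_0}$, or only to $\CR_{\mu_0}$, then
\begin{equation*}
e^Xu\in C\big(\R,\CH^{2\theta}_{(1-\theta)\mu}\big)\qquad\text{and}\qquad u\in C\big(\R,\CH^\gamma_{(1-\frac\gamma2)\mu}\big)
\end{equation*}
for all $\mu<\mu_0$, $\theta\in(0,1)$ and $0\le\gamma<\frac32$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:noise}, \eqref{H} holds with $W=|X'|^2-\varphi*\xi-2\lambda X$. For $v=e^Xu$, we have
\begin{equation*}
\|\jx^{\mu_0}v\|=\|u\|_{L^2_{\mu_0}},\qquad\|Dv\|=\|u'+(X'+B)u\|_{L^2}.
\end{equation*}
As $X'+B$ is tame, $u\mapsto v$ is an isomorphism from $\CH^1\cap L^2_{\mu_0}$ onto $\Sigma_{\mu_0}$. The functions $e^{\pm X}$ are $C^1$, so they act on $\CH^{-1}_\loc$. Differentiating $\rho v'=e^{-X}(u'+X'u)$ gives, in this space,
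\begin{equation*}
(\rho v')'+\rho Wv+\lambda\rho v\log|v|^2=e^{-X}\big(u''+\xi u+\lambda u\log|u|^2\big).
\end{equation*}
By the second equality in \eqref{square}, a function $u\in C(\R,\CH^1\cap L^2_{\mu_0})$ therefore solves \eqref{S} exactly when $v$ is a weak solution. Proposition \ref{prop:exist} gives existence and uniqueness, and Proposition \ref{prop:reg} gives the regularity of $e^Xu$. That of $u$ follows from \eqref{product}, since $e^{-X}\in\SC^{\frac32-}$.
\end{proof}

\section{White noise on the plane}\label{sec:plane}

For $d=2$, the renormalized form of \eqref{S} is the equation
\begin{equation}\tag{mSlogNLS}\label{mS}
i\partial_tv=\Delta v-2\nabla X\cdot\nabla v+\big(\Wick{|\nabla X|^2}-\varphi*\xi-2\lambda X\big)v+\lambda v\log|v|^2
\end{equation}
for $v=e^Xu$. The next statement contains the main result \cite[Theorem 6.1]{CM}, where $\mu_0\le\frac13$.

\begin{theorem}\label{thm:plane}
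Almost surely, for all $0<\mu_0\le1$ and all $v_0$ in $\CH^2_{\mu_0}(\R^2)$, or only in $\CR_{\mu_0}$, equation \eqref{mS} has a solution with $v(0)=v_0$ such that
\begin{equation*}
v\in C\big(\R,\CH^{2\theta}_{(1-\theta)\mu}(\R^2)\big)\qquad\text{for all }\mu<\mu_0\text{ and }\theta\in(0,1).
\end{equation*}
There is no other solution with this initial data in any space $C(\R,\CH^s_\nu)$ with $s>1$ and $\nu>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:noise} and Proposition \ref{prop:wick}, \eqref{H} holds almost surely with $W=\Wick{|\nabla X|^2}-\varphi*\xi-2\lambda X$. Apply Proposition \ref{prop:reg}.
\end{proof}

In \cite{CM}, the solution is obtained as a limit of solutions with mollified noise. We did not need this convergence, but it is easily recovered. Let $v_\eps$ be the solution of \eqref{E} with initial data $v_0$ and coefficients $X_\eps$ and $W_\eps=|\nabla X_\eps|^2-c_\eps-\varphi*\xi_\eps-2\lambda X_\eps$. Then $e^{-X_\eps}v_\eps$ solves \eqref{S} with the potential $\xi_\eps-c_\eps$.

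\begin{proposition}
As $\eps\to0$, $v_\eps$ converges in probability to $v$ in $C(\R,\CR_{\mu_0})$, locally uniformly in time.
\end{proposition}

\begin{proof}
By Section \ref{sec:stoch}, any sequence $\eps\to0$ has a subsequence along which $(X_\eps,W_\eps)\to(X,W)$ almost surely in $\SC^{1-}\times\SC^{0-}$. Moreover $e^{|X_\eps|}\le\chi_\eps*e^{|X|}$ by Jensen's inequality. The constants of Section \ref{sec:det} depend on the coefficients only through upper bounds for the norms in \eqref{H}. Along the subsequence and on bounded intervals, $v_\eps$ is thus bounded in $\CR_{\mu_0}$ and, by \eqref{holder}, equicontinuous in $L^2_{-1}$. Bounded subsets of $\CR_{\mu_0}$ are relatively compact, because $\CH^s_\mu$ embeds compactly in $\CH^{s'}_{\mu'}$ for $s>s'$ and $\mu>\mu'$. By the Arzel\`a--Ascoli theorem, the subsequence is relatively compact in $C(\R,\CR_{\mu_0})$. Each limit point solves \eqref{mS}, by \eqref{product} for the linear terms and by locally uniform convergence for the logarithm. It equals $v$ by Theorem \ref{thm:plane}.
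\end{proof}

\end{document}
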